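\documentclass[12pt]{amsart}
\usepackage{amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bgam}{\boldsymbol\gamma}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Almost equal summands in Waring's problem]{On the exact threshold in Waring's
problem\\ with almost equal summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11P05, 11P55, 11L15, 11D88.}

\begin{abstract}
Let $k\ge 3$ and $s\ge k^2+k+1$. We determine the numbers $c$ for which every large
integer $n$ is a sum of $s$ $k$th powers of integers within $c\sqrt X$ of
$X=(n/s)^{1/k}$. This holds if and only if $(k-1)\lfloor s/2\rfloor c^2$ exceeds the
product of the primes $p$ with $(p-1)\mid(k-1)$. The problem goes back to work of Wright
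in the 1930s. We also obtain an asymptotic formula for the number of representations at
and below the scale $\sqrt X$, and we find the density of the integers left unrepresented
when $c$ is smaller.
\end{abstract}
\maketitle

\section{Introduction}
Given natural numbers $k$, $s$ and $n$, put $X=(n/s)^{1/k}$, and denote by $R(n,Y)$ the
number of solutions in positive integers of
\begin{equation}\label{1.1}
x_1^k+\dots+x_s^k=n,\qquad |x_i-X|\le Y\quad(1\le i\le s).
\end{equation}
There are about $Y^s$ choices for the variables, and the sums fall in an interval of
length about $X^{k-1}Y$. One might therefore expect a small power of $X$ to be an adequate
value of $Y$ when $s$ is large. However, Wright \cite{Wri37} found in 1937 that, however
large $s$ may be, there is a number $c=c(k,s)>0$ such that $R(n,c\sqrt X)=0$ for
infinitely many $n$ (see \cite{VauNote} for an account in general degree). Our concern is
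to find exactly how close to one another the summands can be taken.

Wright \cite{Wri34} had earlier obtained an asymptotic formula for $R(n,Y)$ when $Y$ is a
power of $X$ close to $X$ itself. The exponent $\frac12$ was reached in 2010 by Daemen,
with a number of variables of order $k^2\log k$. He showed in \cite{Dae10a} that
\eqref{1.1} is soluble for all large $n$ when $Y=c\sqrt X$ and $c$ is a large enough
constant. In \cite{Dae10b} he established the expected asymptotic formula when $Y/\sqrt X$
exceeds a suitable power of $\log X$.

More recently, Bhargava \cite{Bha26} studied the corresponding Diophantine inequality with
a non-integral exponent $\theta>2$, and showed that its critical constant is
$((\theta-1)\lfloor s/2\rfloor)^{-1/2}$. He suggests that so precise a conclusion may not
be attainable in Waring's problem itself, and he records as open the problem of an
asymptotic formula for $R(n,c\sqrt X)$. Vaughan \cite{VauNote} has also asked for the
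length of the intervals of unrepresented integers that surround Wright's examples.

In this paper we settle these questions for $s\ge k^2+k+1$. The critical constant turns
out to depend on the arithmetic of $k-1$. Put
\[
D=\prod_{(p-1)\mid(k-1)}p\qquad\text{and}\qquad
\omega=\left(\frac{D}{(k-1)\lfloor s/2\rfloor}\right)^{1/2}.
\]

\begin{theorem}\label{th1}
Let $k\ge3$, $s\ge k^2+k+1$ and $c>0$. Then $R(n,c\sqrt X)>0$ for every sufficiently large
$n$ if and only if $c>\omega$.
\end{theorem}

One has $D=2$ when $k$ is even. When $k$ is odd, $D$ is the denominator of the Bernoulli
number $B_{k-1}$, by the theorem of von Staudt and Clausen. The threshold therefore varies
erratically with $k$. With $s=k^2+k+1$, for example, one has $\omega^2=1/53985$ for
$k=60$, and $\omega^2=1001/2$ for $k=61$.

Our second theorem describes the failure of solubility for smaller $c$. Part (b) answers
Vaughan's question asymptotically.

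\begin{theorem}\label{th2}
Let $k\ge3$, $s\ge k^2+k+1$ and $0<c\le\omega$. Put $\kappa=(k-1)\lfloor s/2\rfloor c^2$,
and call $n$ exceptional when $R(n,c\sqrt X)=0$.
\begin{enumerate}
\item[(a)] The exceptional integers have natural density $1-c^2/\omega^2$.
\item[(b)] If $\kappa<1$, then the longest run of consecutive exceptional integers in
$[1,N]$ has length $(1-\kappa+o(1))k(N/s)^{1-1/k}$, as $N\to\infty$.
\item[(c)] If $\kappa>1$, then among any $D$ consecutive large integers there is one that
is not exceptional.
\end{enumerate}
\end{theorem}

Both theorems rest on an asymptotic formula. To state it, we write
\[
S(q,a,b)=\sum_{x=1}^qe\left(\frac{ax^k+bx}{q}\right),\qquad
v(\bgam)=\int_{-1}^1e(\gamma_1u+\gamma_2u^2)\dd u,
\]
and define
\begin{align*}
\mathfrak S(m,n)&=\sum_{q=1}^\infty\ \sum_{\substack{1\le a,b\le q\\ (q,a,b)=1}}
\left(q^{-1}S(q,a,b)\right)^se\left(-\frac{an+bm}{q}\right),\\
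J(\lambda)&=\int_{\R^2}v(\bgam)^se(-\lambda\gamma_2)\dd\bgam .
\end{align*}
We shall see that $1\ll\mathfrak S(m,n)\ll1$ when $m\equiv n\pmod D$. The function $J$ is
continuous, is positive on the interval $(0,2\lfloor s/2\rfloor)$, and vanishes elsewhere.

\begin{theorem}\label{th3}
Let $k\ge3$, $s\ge k^2+k+1$ and $0<\eta\le\frac13$. There is a number $\delta>0$ such
that, uniformly for
\begin{equation}\label{1.2}
X^{1/3+\eta}\le Y\le X^{1-\eta},
\end{equation}
one has
\begin{equation}\label{1.3}
R(n,Y)=\frac{Y^{s-3}}{\binom k2X^{k-2}}\Biggl(\ \sum_{m\equiv n\ ({\rm mod}\ D)}
\mathfrak S(m,n)\,J\left(\frac{2X(sX-m)}{(k-1)Y^2}\right)
+O\left(\frac{1+Y^2/X}{X^{\delta}}\right)\Biggr).
\end{equation}
If in addition $Y/\sqrt X\to\infty$, then
\begin{equation}\label{1.4}
R(n,Y)=\left(\mathfrak S(n)\int_\R J(\lambda)\dd\lambda+o(1)\right)
\frac{Y^{s-1}}{kX^{k-1}},
\end{equation}
where $\mathfrak S(n)$ is the usual singular series for sums of $s$ $k$th powers.
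\end{theorem}

When $Y=c\sqrt X$, the sum in \eqref{1.3} has a bounded number of non-zero terms, one for
each value available to $x_1+\dots+x_s$. The formula \eqref{1.4} removes the power of
$\log X$ from the hypothesis of \cite{Dae10b}. We do not claim that our condition on $s$
is best possible.

We count the solutions of \eqref{1.1} on each hyperplane $x_1+\dots+x_s=m$ separately. The
idea of adjoining a linear equation is due to Daemen \cite{Dae10a}, and is also used in
\cite{Bha26}. The two descents through the binomial expansion in \S2 are likewise versions
of arguments of Daemen \cite{Dae10a,Dae10b} (see also Wei and Wooley \cite{WW15}). The
role of $\lfloor s/2\rfloor$ was observed in \cite{Bha26}. To locate the threshold, we
need an asymptotic formula on every hyperplane and an exact criterion for local
solubility, together with a separate argument at $c=\omega$. We estimate the relevant
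exponential sums in \S2 and analyse the local densities in \S3. The circle method is
applied in \S4, and the theorems are deduced in \S5.

From now on we suppose that $k\ge3$ and $s\ge k^2+k+1$, that $n$ is large, and that $Y$
satisfies \eqref{1.2}. The letter $p$ denotes a prime, and $\eps$ an arbitrarily small
positive number. Implied constants may depend on $k$, $s$, $\eta$, $c$ and $\eps$, but not
on $m$, $n$ or $Y$. We write $e(z)=e^{2\pi{\rm i}z}$, and $\|z\|$ for the distance from
$z$ to the nearest integer. We also put
\[
h=\lfloor s/2\rfloor,\qquad Z=\tbinom k2X^{k-2}Y^2,\qquad Q=Y^{\eta/10}.
\]
The polynomial $\phi(y)=(X+y)^k-X^k-kX^{k-1}y$ satisfies
\begin{equation}\label{1.5}
\phi(y)=Z(y/Y)^2\left(1+O(Y/X)\right)\qquad(|y|\le Y).
\end{equation}

Our major arcs are parallelograms. We take $\mathfrak M$ to be the set of points
$(\alpha,\beta)\in(\R/\Z)^2$ of the form
\begin{equation}\label{1.6}
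\alpha=\frac aq+\frac{\gamma_2}{Z},\qquad
\beta=\frac bq+\frac{\gamma_1}{Y}-\frac{kX^{k-1}\gamma_2}{Z},
\end{equation}
with $1\le a,b\le q\le Q$, $(q,a,b)=1$ and $|\gamma_1|,|\gamma_2|\le Q$. The complement of
$\mathfrak M$ is denoted by $\mathfrak m$. Each point of $\mathfrak M$ has just one such
representation. Indeed, since $2Q^3<Y\le Z$, the value of $\alpha$ determines $a/q$ and
$\gamma_2$, and then $\beta$ determines $b/q$ and $\gamma_1$.

\section{Bounds on short Weyl sums}
In this section we study the generating function
\[
f(\alpha,\beta)=\sum_{|x-X|\le Y}e(\alpha x^k+\beta x).
\]
We write the integers in the range of summation as $M+z$ with $1\le z\le P$. Here $M$ and
$P$ are integers, with $M=X+O(Y)$ and $P=2Y+O(1)$.

We require two known results. The first is \cite[Theorem 1.6]{Woo12}. Suppose that
$\sigma^{-1}>4k(k-1)$ and $\nu>k\sigma$, that $P$ is large, and that
\[
\Bigl|\sum_{1\le z\le P}e(\alpha_1z+\dots+\alpha_kz^k)\Bigr|\ge P^{1-\sigma}.
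\]
Then there is a natural number $q_0$ with
\begin{equation}\label{2.1}
q_0\le P^\nu\qquad\text{and}\qquad\|q_0\alpha_j\|\le P^{\nu-j}\quad(1\le j\le k).
\end{equation}
The second is the main conjecture in Vinogradov's mean value theorem, proved by Wooley
\cite{Woo16} for $k=3$ and by Bourgain, Demeter and Guth \cite{BDG16} for $k\ge4$. With
$r=\frac12k(k+1)$, it shows that the system
\begin{equation}\label{2.2}
\sum_{i=1}^r(z_i^j-z_{r+i}^j)=l_j\qquad(1\le j\le k)
\end{equation}
has $O(P^{r+\eps})$ solutions with $1\le z_i\le P$ when $l_1=\dots=l_k=0$. By
orthogonality and the triangle inequality, the same bound holds uniformly in
$l_1,\dots,l_k$.

\begin{lemma}\label{lem2.1}
Put $\sigma=\eta/(80k^2)$. Then $f(\alpha,\beta)\ll Y^{1-\sigma}$ for
$(\alpha,\beta)\in\mathfrak m$.
\end{lemma}

\begin{proof}
Suppose that $|f(\alpha,\beta)|\ge P^{1-\sigma}$. We show that
$(\alpha,\beta)\in\mathfrak M$. As a polynomial in $z$, the phase
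$\alpha(M+z)^k+\beta(M+z)$ has coefficients
\[
\alpha_1=kM^{k-1}\alpha+\beta,\qquad\alpha_j=\tbinom kjM^{k-j}\alpha\quad(2\le j\le k).
\]
Thus \eqref{2.1} holds with $\nu=\eta/20$. Put $q=k!\,q_0$. Since $\binom kj$ divides
$k!$, we have
\begin{equation}\label{2.3}
\|qM^{k-j}\alpha\|\le k!P^{\nu-j}\qquad(2\le j\le k).
\end{equation}

Write $q\alpha=a+\xi$ with $a\in\Z$ and $|\xi|\le\frac12$. We claim that
\begin{equation}\label{2.4}
|M^{k-j}\xi|\le k!P^{\nu-j}\qquad(2\le j\le k).
\end{equation}
For $j=k$ this is \eqref{2.3}. If $2\le j<k$ and the claim holds for $j+1$, then by
\eqref{1.2},
\[
|M^{k-j}\xi|\le k!MP^{\nu-3}\ll X^{-2\eta}.
\]
In particular $|M^{k-j}\xi|<\frac12$, so that $|M^{k-j}\xi|=\|qM^{k-j}\alpha\|$. The claim
for $j$ now follows from \eqref{2.3}.

The case $j=2$ of \eqref{2.4} gives $\xi\ll Y^\nu/Z$. By the case $j=1$ of \eqref{2.1},
there is an integer $b$ with
\[
q\beta-b+kM^{k-1}\xi\ll Y^{\nu-1}.
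\]
Here we may replace $M$ by $X$, because
$(X^{k-1}-M^{k-1})\xi\ll X^{k-2}Y|\xi|\ll Y^{\nu-1}$. Hence \eqref{1.6} holds with
\[
\gamma_2=Z\xi/q\qquad\text{and}\qquad\gamma_1=Y(q\beta-b+kX^{k-1}\xi)/q.
\]
Each of $q$, $|\gamma_1|$ and $|\gamma_2|$ is $O(Y^\nu)$, and so is at most $Q=Y^{2\nu}$.
On removing the common factor $(q,a,b)$ and reducing the numerators modulo the
denominator, we see that $(\alpha,\beta)\in\mathfrak M$.
\end{proof}

The next lemma gives a mean value estimate of essentially the expected size.

\begin{lemma}\label{lem2.2}
With $r=\frac12k(k+1)$, one has
\[
\int_0^1\!\!\int_0^1|f(\alpha,\beta)|^{2r}\dd\alpha\dd\beta\ll Y^{2r-1+\eps}Z^{-1}.
\]
\end{lemma}

\begin{proof}
By orthogonality and the binomial theorem, the integral counts the integral points
$\mathbf z\in[1,P]^{2r}$ for which the numbers $l_j$ defined by \eqref{2.2} satisfy
\[
l_1=0\qquad\text{and}\qquad\sum_{j=2}^k\tbinom kjM^{k-j}l_j=0.
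\]
One always has $l_j\ll Y^j$. Let $2\le j\le k-1$, and suppose that $l_1,\dots,l_{j-1}$ are
given. Then the second equation confines $l_j$ to an interval of length
\[
\ll\sum_{j<i\le k}M^{j-i}Y^i\ll Y^{j+1}/X.
\]
Since $Y^3\ge X$, there are $O(Y^{j+1}/X)$ choices for $l_j$. Finally, $l_k$ is determined
by $l_1,\dots,l_{k-1}$. The number of choices for $(l_1,\dots,l_k)$ is therefore
\[
\ll\prod_{j=2}^{k-1}\frac{Y^{j+1}}X=Y^{r-3}X^{2-k}\ll Y^{r-1}Z^{-1}.
\]
For each of them, the system \eqref{2.2} has $O(Y^{r+\eps})$ solutions.
\end{proof}

We also need an approximation on the major arcs.

\begin{lemma}\label{lem2.3}
Suppose that $(\alpha,\beta)\in\mathfrak M$ is given by \eqref{1.6}, and put
$C=(\alpha-a/q)X^k+(\beta-b/q)X$. Then
\[
f(\alpha,\beta)=Ye(C)\left(q^{-1}S(q,a,b)v(\bgam)+O(Q^2X^{-\eta})\right).
\]
\end{lemma}

\begin{proof}
With $y=x-X$, one has the identity
\[
\alpha x^k+\beta x=\frac{ax^k+bx}q+C+\frac{\gamma_1y}Y+\frac{\gamma_2\phi(y)}Z.
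\]
By \eqref{1.5}, replacing $\phi(y)/Z$ by $(y/Y)^2$ alters $f(\alpha,\beta)$ by
$O(QY^2/X)$. The function $e(\gamma_1y/Y+\gamma_2y^2/Y^2)$ has total variation $O(Q)$ on
$[-Y,Y]$. Its sum over the integers $x$ in any one residue class modulo $q$ is therefore
$q^{-1}Yv(\bgam)+O(Q)$. On summing over the classes, we obtain the stated main term with
an error $O(Q^2+QY^2/X)$. This is $O(YQ^2X^{-\eta})$ by \eqref{1.2}.
\end{proof}

\section{Local densities for a pair of equations}
We now determine when the pair of equations
\begin{equation}\label{3.1}
x_1+\dots+x_s=m,\qquad x_1^k+\dots+x_s^k=n
\end{equation}
has positive $p$-adic densities. By Fermat's theorem, $x^k\equiv x\pmod D$ for every
integer $x$. The condition $m\equiv n\pmod D$ is therefore necessary, and we show that
there is no other.

Given a prime $p$, let $p^\theta$ be the exact power of $p$ dividing $k$. Put
$g=\theta+2$ when $p=2$ and $\theta>0$, and $g=\theta+1$ otherwise.

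\begin{lemma}\label{lem3.1}
Suppose that $m\equiv n\pmod D$. Then for each prime $p$ there are integers
$x_3,\dots,x_s$ with
\begin{equation}\label{3.2}
x_3+\dots+x_s\equiv m-1\pmod p,\qquad x_3^k+\dots+x_s^k\equiv n-1\pmod{p^g}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the least number such that every residue modulo $p^g$ is a sum of $\Gamma$
$k$th powers, zero being allowed. When $p\nmid k$, the Cauchy--Davenport theorem gives
$\Gamma\le k$. When $p$ is odd, one has $\Gamma\le\lceil3k/2\rceil$ by
\cite[Lemma 2.15]{Vau97}. When $p=2$ and $k$ is even, one has trivially
$\Gamma<2^g\le4k$.

Suppose first that $p\mid D$. In every case $\Gamma\le s-2$, so the second congruence in
\eqref{3.2} is soluble. The first follows from it, because $x^k\equiv x$ and $m\equiv n$
modulo $p$.

Now suppose that $p\nmid D$, so that $p$ is odd. We claim that there are integers $w_1$,
$w_2$, $w_3$ with sum zero for which $W=w_1^k+w_2^k+w_3^k$ is prime to $p$. When $k$ is
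even, take $(1,-1,0)$. When $k$ is odd, let $w$ be the least natural number with
$w^k\not\equiv w\pmod p$. Such a number exists because $(p-1)\nmid(k-1)$. The triple
$(w,1-w,-1)$ then gives
\[
W=w^k-(w-1)^k-1\equiv w^k-w\not\equiv0\pmod p.
\]

Put $x_3=m-1$, and choose $z_1,\dots,z_\Gamma$ with
\[
W(z_1^k+\dots+z_\Gamma^k)\equiv n-1-x_3^k\pmod{p^g}.
\]
Take the $3\Gamma$ products $w_iz_j$ as further variables, and set the remaining variables
equal to zero. This solves \eqref{3.2}, provided that $3\Gamma+3\le s$. If $p\nmid k$,
then $3\Gamma+3\le3k+3\le k^2+k+1$. If $p\mid k$, then $k\ge5$, since for $k=3$ and $k=4$
the only prime factor of $k$ divides $D$. In this case
$3\Gamma+3\le\frac92(k+1)\le k^2+k+1$.
\end{proof}

The two variables held in reserve allow us to lift these solutions.

\begin{lemma}\label{lem3.2}
The series $\mathfrak S(m,n)$ converges absolutely, and its terms with $q>Q$ contribute
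$O(Q^{-1})$. One has $1\ll\mathfrak S(m,n)\ll1$ when $m\equiv n\pmod D$, and
$\mathfrak S(m,n)=0$ otherwise.
\end{lemma}

\begin{proof}
By \cite[Theorem 7.1]{Vau97}, one has $S(q,a,b)\ll q^{1-1/k+\eps}$ when $(q,a,b)=1$. Since
$s>4k$, it follows that
\begin{equation}\label{3.3}
\sum_{\substack{1\le a,b\le q\\ (q,a,b)=1}}|q^{-1}S(q,a,b)|^s\ll q^{-2}.
\end{equation}
This gives the convergence and the upper bounds. By the Chinese remainder theorem and
orthogonality,
\[
\mathfrak S(m,n)=\prod_p\chi_p,\qquad\chi_p=\lim_{l\to\infty}p^{l(2-s)}\mathcal N(p^l),
\]
where $\mathcal N(p^l)$ is the number of solutions of \eqref{3.1} modulo $p^l$. If
$m\not\equiv n\pmod D$, then $\chi_p=0$ for some $p\mid D$.

Suppose that $m\equiv n\pmod D$. By \eqref{3.3} we have $\chi_p=1+O(p^{-2})$, so it
suffices to prove that
\begin{equation}\label{3.4}
\chi_p\ge p^{-g(s-2)}
\end{equation}
for every $p$. By Lemma \ref{lem3.1}, when $l\ge g$ there are at least $p^{(l-g)(s-2)}$
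choices of $x_3,\dots,x_s$ modulo $p^l$ that satisfy \eqref{3.2}. For each choice, the
system \eqref{3.1} takes the form
\begin{equation}\label{3.5}
x_1+x_2=A,\qquad x_1^k+x_2^k=B,
\end{equation}
with $A\equiv1\pmod p$ and $B\equiv1\pmod{p^g}$. Thus \eqref{3.4} will follow once we have
solved \eqref{3.5} in $\Z_p$.

Put $U=1+p^{g-\theta}\Z_p$ and $V=1+p^g\Z_p$. The map $x\mapsto x^k$ is a bijection from
$U$ to $V$ which multiplies $p$-adic distances by $p^{-\theta}$. Since $k\ge3$, we have
$k\ge\theta+2\ge g$. When $x\in U$, one has $A-x\in p\Z_p$, and hence $B-(A-x)^k\in V$. We
may therefore define $\Psi:U\to U$ by
\[
\Psi(x)^k=B-(A-x)^k.
\]
Now $|u^k-w^k|_p\le p^{1-k}|u-w|_p$ for $u,w\in p\Z_p$, and so
\[
|\Psi(x)-\Psi(x')|_p\le p^{\theta+1-k}|x-x'|_p\le p^{-1}|x-x'|_p\qquad(x,x'\in U).
\]
Hence $\Psi$ has a fixed point $x_1$. On putting $x_2=A-x_1$, we obtain a solution of
\eqref{3.5}.
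\end{proof}

For the real density we use an observation from \cite[\S2]{Bha26}. If $y_1,\dots,y_s$ are
real numbers of modulus at most $H$, then
\begin{equation}\label{3.6}
|y_1|+\dots+|y_s|\le2hH+|y_1+\dots+y_s|.
\end{equation}
Indeed, after changing all signs if necessary, at most $h$ of the $y_i$ are positive, and
$\sum|y_i|+\sum y_i$ is twice the sum of the positive ones.

\begin{lemma}\label{lem3.3}
The integral $J(\lambda)$ converges absolutely, and the region
$\max\{|\gamma_1|,|\gamma_2|\}>Q$ contributes $O(Q^{-1})$ to it. The function $J$ is
continuous. It is positive when $0<\lambda<2h$, and zero otherwise.
\end{lemma}

\begin{proof}
By \cite[Theorem 7.3]{Vau97}, one has $v(\bgam)\ll(1+|\gamma_1|+|\gamma_2|)^{-1/2}$. This
gives the first assertion.

Let $\mu$ be the image of Lebesgue measure on $[-1,1]^s$ under the map
\[
\Phi(\mathbf u)=(u_1+\dots+u_s,\ u_1^2+\dots+u_s^2).
\]
Its Fourier transform $v(\bgam)^s$ is integrable. Hence $\mu$ has a continuous density
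$\rho$, and $J(\lambda)=\rho(0,\lambda)$. If $\mathbf u\in[-1,1]^s$ and $\sum u_i=0$, then
\eqref{3.6} gives $\sum u_i^2\le\sum|u_i|\le2h$. Thus $(0,\lambda)$ lies outside the
compact support of $\mu$ when $\lambda\notin[0,2h]$. It follows that $J$ vanishes for such
$\lambda$, and by continuity also at $0$ and $2h$.

When $0<\lambda<2h$, put $u_i=(-1)^i(\lambda/(2h))^{1/2}$ for $1\le i\le2h$, and put
$u_s=0$ if $s$ is odd. This point is interior to the cube, and
$\Phi(\mathbf u)=(0,\lambda)$. Since $u_1\ne u_2$, the two components of $\Phi$ together
with $u_3,\dots,u_s$ form a system of local coordinates there. Hence $\rho$ is bounded
below by a positive number near $(0,\lambda)$.
\end{proof}

\section{An asymptotic formula on each hyperplane}
Denote by $R_m(n,Y)$ the number of solutions of \eqref{1.1} with $x_1+\dots+x_s=m$, and
put
\begin{equation}\label{4.1}
t=sX-m,\qquad\lambda_m=\frac{kX^{k-1}t}{Z}=\frac{2Xt}{(k-1)Y^2}.
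\end{equation}
We first record the constraints on $m$. The following lemma contains Wright's obstruction.

\begin{lemma}\label{lem4.1}
Let $\mathbf x$ be a solution counted by $R_m(n,Y)$, and write $y_i=x_i-X$. Then
$m\equiv n\pmod D$, and
\begin{equation}\label{4.2}
t=\frac{k-1}{2X}\left(1+O(Y/X)\right)\sum_{i=1}^sy_i^2,\qquad
\sum_{i=1}^s|y_i|\le2hY+t.
\end{equation}
In particular,
\begin{equation}\label{4.3}
0\le t\le ksY^2/X.
\end{equation}
\end{lemma}

\begin{proof}
The congruence was noted at the start of \S3. Since $\sum y_i=-t$ and $n=sX^k$, we have
$\sum\phi(y_i)=kX^{k-1}t$. The first relation in \eqref{4.2} now follows from \eqref{1.5},
and it implies \eqref{4.3}. The second follows from \eqref{3.6}.
\end{proof}

\begin{lemma}\label{lem4.2}
There is a number $\delta=\delta(k,\eta)>0$ such that, for every integer $m$ satisfying
\eqref{4.3}, one has
\[
R_m(n,Y)=Y^{s-1}Z^{-1}\left(\mathfrak S(m,n)J(\lambda_m)+O(X^{-\delta})\right).
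\]
\end{lemma}

\begin{proof}
By orthogonality,
\[
R_m(n,Y)=\int_0^1\!\!\int_0^1f(\alpha,\beta)^se(-\alpha n-\beta m)\dd\alpha\dd\beta .
\]
Since $s\ge2r+1$, Lemmata \ref{lem2.1} and \ref{lem2.2} show that the minor arcs
contribute
\begin{equation}\label{4.4}
\ll(Y^{1-\sigma})^{s-2r}Y^{2r-1+\eps}Z^{-1}\ll Y^{s-1-\sigma/2}Z^{-1}.
\end{equation}

Next let $(\alpha,\beta)\in\mathfrak M$ be given by \eqref{1.6}, and define $C$ as in
Lemma \ref{lem2.3}. From $n=sX^k$ and $m=sX-t$, we obtain
\[
\alpha n+\beta m=\frac{an+bm}q+sC-\frac{t\gamma_1}Y+\lambda_m\gamma_2.
\]
By \eqref{4.3}, we have $t\gamma_1/Y\ll QY/X\le QX^{-\eta}$. Lemma \ref{lem2.3} therefore
shows that the integrand is
\[
Y^s\left(\left(q^{-1}S(q,a,b)\right)^se\Bigl(-\frac{an+bm}q\Bigr)
v(\bgam)^se(-\lambda_m\gamma_2)+O(Q^2X^{-\eta})\right).
\]
The substitution \eqref{1.6} has Jacobian of modulus $(YZ)^{-1}$, so $\mathfrak M$ has
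measure $O(Q^5(YZ)^{-1})$. The error term thus contributes
\begin{equation}\label{4.5}
\ll Y^{s-1}Z^{-1}Q^7X^{-\eta}\le Y^{s-1}Z^{-1}X^{-3\eta/10}.
\end{equation}
The main term contributes the product of $Y^{s-1}Z^{-1}$, the part of $\mathfrak S(m,n)$
with $q\le Q$, and the part of $J(\lambda_m)$ with $|\gamma_1|,|\gamma_2|\le Q$. By
Lemmata \ref{lem3.2} and \ref{lem3.3}, this product is
\[
Y^{s-1}Z^{-1}\left(\mathfrak S(m,n)J(\lambda_m)+O(Q^{-1})\right).
\]
Since $Y\ge X^{1/3}$, the lemma follows on recalling \eqref{4.4} and \eqref{4.5}.
\end{proof}

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}
We begin with the asymptotic formula.

\begin{proof}[The proof of Theorem \ref{th3}]
By Lemma \ref{lem4.1}, $R(n,Y)$ is the sum of $R_m(n,Y)$ over the $O(1+Y^2/X)$ integers
$m\equiv n\pmod D$ that satisfy \eqref{4.3}. By Lemma \ref{lem3.3}, one has
$J(\lambda_m)=0$ when \eqref{4.3} fails. Hence \eqref{1.3} follows from Lemma
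\ref{lem4.2}.

Now suppose that $Y/\sqrt X\to\infty$. By Lemma \ref{lem3.2}, we may drop the congruence
condition in \eqref{1.3}. The points $\lambda_m$ form an arithmetic progression with
spacing $\Delta=2X/((k-1)Y^2)$, which tends to zero. Since $J$ is continuous and has
compact support, splitting $m$ into residue classes shows that, for fixed $q$ and $b$,
\[
\Delta\sum_{m\in\Z}e(-bm/q)J(\lambda_m)\longrightarrow
\begin{cases}\int_\R J(\lambda)\dd\lambda,&\text{when $q\mid b$,}\\
0,&\text{otherwise.}\end{cases}
\]
The left hand side is bounded uniformly in $q$ and $b$. Moreover, the terms of
$\mathfrak S(m,n)$ with $b=q$ are exactly the terms of $\mathfrak S(n)$. In view of
\eqref{3.3}, it follows that
\[
\Delta\sum_{m\in\Z}\mathfrak S(m,n)J(\lambda_m)
=\mathfrak S(n)\int_\R J(\lambda)\dd\lambda+o(1).
\]
Since $Z\Delta=kX^{k-1}$, this proves \eqref{1.4}.
\end{proof}

For the rest of the paper we fix $c>0$, and take $Y=c\sqrt X$ and $\eta=\frac17$. We write
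\[
\kappa=(k-1)hc^2=Dc^2/\omega^2,
\]
so that $\lambda_m=2ht/\kappa$ by \eqref{4.1}.

\begin{lemma}\label{lem5.1}
Let $0<\eps<\kappa/2$, and suppose that $n$ is sufficiently large in terms of $\eps$.
\begin{enumerate}
\item[(i)] If there is an integer $m\equiv n\pmod D$ with
$\eps\le sX-m\le\kappa-\eps$, then $R(n,c\sqrt X)>0$.
\item[(ii)] If $R(n,c\sqrt X)>0$, then there is an integer $m\equiv n\pmod D$ with
$0\le sX-m\le\kappa+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), the condition \eqref{4.3} holds, and $\lambda_m$ lies in a fixed compact
subinterval of $(0,2h)$. Thus $\mathfrak S(m,n)J(\lambda_m)\gg1$ by Lemmata \ref{lem3.2}
and \ref{lem3.3}, and Lemma \ref{lem4.2} gives $R_m(n,Y)>0$.

For (ii), we apply Lemma \ref{lem4.1} to a solution of \eqref{1.1}. It gives
$0\le t\ll1$, and hence
\[
\sum y_i^2\le Y\sum|y_i|\le2hY^2+O(Y).
\]
The first relation in \eqref{4.2} then shows that $t\le\kappa+O(X^{-1/2})$.
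\end{proof}

\begin{proof}[The proof of Theorem \ref{th1}]
If $c>\omega$, then $\kappa>D$. With $\eps=\frac12(\kappa-D)$, the interval
$[\eps,\kappa-\eps]$ has length $D$. Hence Lemma \ref{lem5.1}(i) applies to every large
$n$.

For the converse it suffices to take $c=\omega$. Let $T$ be a large integer, and consider
the $T$ numbers
\begin{equation}\label{5.1}
n=sT^k-Dj\qquad(1\le j\le T).
\end{equation}
For each of them we have $0<T-X\ll T^{2-k}\le T^{-1}$, and $Y=\omega\sqrt T+O(1)$. Suppose
that $\mathbf x$ solves \eqref{1.1} for one of these numbers, and adopt the notation of
Lemma \ref{lem4.1}. Then
\[
m\equiv n\equiv sT\pmod D\qquad\text{and}\qquad m\le sX<sT.
\]
Consequently $m\le sT-D$, and so $t\ge D-O(T^{-1})$. Since $2DX/(k-1)=2hY^2$, the first
relation in \eqref{4.2} gives
\[
\sum_{i=1}^sy_i^2\ge2hY^2-O(Y).
\]
As $t\ll1$, the second relation in \eqref{4.2} now yields
\[
\sum_{i=1}^s|y_i|\left(Y-|y_i|\right)\le Y(2hY+t)-\sum_{i=1}^sy_i^2\ll Y.
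\]
The $i$th term on the left is at least $\frac12Y\min\{|y_i|,Y-|y_i|\}$. Hence every $x_i$
lies within $O(1)$ of one of the three numbers
\[
T-\omega\sqrt T,\qquad T,\qquad T+\omega\sqrt T.
\]
Thus $\mathbf x$ belongs to a set of $O(1)$ integral points that does not depend on $j$.
It follows that $R(n,\omega\sqrt X)=0$ for all but $O(1)$ of the numbers \eqref{5.1}.
Since $T$ may be taken arbitrarily large, the theorem follows.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th2}]
Here $\kappa\le D$. Let $\tau(n)\in[0,D)$ be the least non-negative value of $sX-m$ with
$m\equiv n\pmod D$. By Lemma \ref{lem5.1}, a large integer $n$ is exceptional when
$\tau(n)>\kappa+\eps$, and is not exceptional when $\eps\le\tau(n)\le\kappa-\eps$.

When $n=a+Dl$, the number $\tau(n)/D$ is the fractional part of
\[
F(l)=\left(s^{1-1/k}(a+Dl)^{1/k}-a\right)/D.
\]
For fixed $a$, the derivative $F'(l)$ decreases to zero and $lF'(l)\to\infty$. By
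Fej\'er's theorem (see \cite[Chapter 1, \S2]{KN74}), the sequence $F(l)$ is uniformly
distributed modulo $1$. Hence $\tau(n)$ is uniformly distributed in $[0,D)$. On letting
$\eps$ tend to zero, we find that the exceptional integers have density $1-\kappa/D$. This
proves (a).

Suppose next that $\kappa<1$, and let $m$ be a large integer. By Lemma \ref{lem5.1}(ii),
every $n$ with
\begin{equation}\label{5.2}
m+\kappa+\eps<sX<m+1
\end{equation}
is exceptional. By Lemma \ref{lem5.1}(i), any $D$ consecutive integers with
$m+\eps\le sX\le m+\kappa-\eps$ include one that is not exceptional. Hence, apart from at
most $2D$ of its members, a run of large exceptional integers satisfies
\begin{equation}\label{5.3}
m+\kappa-\eps<sX<m+1+\eps
\end{equation}
for a single value of $m$. As a function of $sX$, the number $n$ has derivative
$k(n/s)^{1-1/k}$. We apply \eqref{5.2} with the largest $m$ for which
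$m+1\le s(N/s)^{1/k}$, and use \eqref{5.3} for the upper bound. The length $L$ of the
longest run in $[1,N]$ is then seen to satisfy
\[
1-\kappa-\eps+o(1)\le\frac{L}{k(N/s)^{1-1/k}}\le1-\kappa+2\eps+o(1).
\]
This proves (b).

Finally, suppose that $\kappa>1$, and put $\eps=\frac13(\kappa-1)$. Given a large integer
$n$, choose an integer $m$ with $\eps\le sX-m<1+\eps$. One of the integers
$n,n+1,\dots,n+D-1$ is congruent to $m$ modulo $D$, and passing from $n$ to that integer
increases $sX$ by at most $o(1)$. Since $1+2\eps=\kappa-\eps$, Lemma \ref{lem5.1}(i) shows
that this integer is not exceptional. This proves (c).
\end{proof}

\end{document}
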